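# On the hardness and approximability of phylogeny problems under the breakpoint distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kováč proved that the small phylogeny problem under the multichromosomal breakpoint distance is APX-hard for four genomes. He asked whether it is hard merely to identify the most parsimonious of the three quartet trees. We show that this problem is complete for $\Theta_2^p$, the class of parallel access to NP. Moreover, unless P = NP, not even one wrong tree can be ruled out in polynomial time, even when the correct tree beats the other two by a constant factor.

We also give explicit approximation bounds. On arbitrary trees, small phylogeny is NP-hard to approximate within any factor below $25/24$. For quartets, we show that a natural linear relaxation has integrality gap exactly $21/19$, and we round it in polynomial time.

## 1. Introduction

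The breakpoint distance compares two gene orders by counting the places where they disagree about which genes are neighbours. Sankoff and Blanchette [8] used it to reconstruct ancestral genomes. Given a tree with genomes at its leaves, the *small phylogeny* problem asks for genomes at the internal vertices that minimize the sum of distances along the edges.

Tannier et al. [10] showed that the case of three leaves, the *median* problem, is a matching problem once several circular chromosomes are allowed. Kováč [7] showed that the case of four leaves, a *quartet*, is NP-hard and APX-hard.

In practice, one often wants the tree more than the ancestors. Choosing among three trees could be easier than solving any of them, and it should be easier still when one tree is clearly best. We show that the choice is hard in both situations. We then study how well the ancestors can be approximated.

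### 1.1. Previous results and our contribution

The hardness theorem in [7] comes with two questions.

1. Is it hard to find the most parsimonious quartet tree if the ancestors are not required?
2. How well can small phylogeny be approximated? In particular, does a linear relaxation give a good ratio for quartets?

Theorem 1 settles the first question. It rests on an exact reduction from independent set, which also gives a short new proof of the theorem of [7].

For the second question, the known algorithms work in any metric. Copying leaves to internal vertices gives ratio 2 on every tree [12], and solving small subtrees exactly improves this on binary trees [11]. For a quartet, copying one leaf and computing a median gives $5/4$. We know of no earlier explicit hardness factor.

Theorem 2 gives the hardness factor $25/24$ on arbitrary trees. Theorem 3 gives ratio $21/19$ for quartets and shows that the relaxation can give nothing better. This contrasts with the related problem of maximizing the overlap of perfect matchings in two prescribed graphs, whose natural relaxation has unbounded gap [3]. We do not determine the exact approximation thresholds.

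**Table 1.** Results for the circular and mixed models. The algorithm has an additive error of $1/2$ in the circular model.

| Problem | Previously | This paper |
|---|---|---|
| Choosing the quartet tree | open [7] | $\Theta_2^p$-complete; hard with a constant margin |
| Quartet, hardness | APX-hard [7] | hard below $1105/1104$ |
| Quartet, algorithm | $5/4$ | $21/19$, equal to the integrality gap |
| Any fixed tree | stars are polynomial [7, 10] | all other trees are APX-hard |
| Arbitrary trees, hardness | APX-hard [7] | hard below $25/24$ |

From [7] we borrow the use of alternating cycles as gadgets and of doubled adjacencies to pin down an ancestor. Treating each extremity as a separate character appears in Bryant's lower bounds [2].

### 1.2. Road map

Section 2 fixes the notation. Section 3 treats the choice of the quartet and fixed trees, and Section 4 treats arbitrary trees. Section 5 gives the algorithm, and Section 6 lists what remains open.

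## 2. Preliminaries

### 2.1. Genomes and the breakpoint distance

Let $X$ be the set of the $2n$ *extremities* of $n$ genes. A genome $\pi$ is a matching on $X$. Its edges are *adjacencies*, and uncovered extremities are *telomeres*. The *label* $\pi(a)$ is the partner of $a$, with $\pi(a)=a$ for a telomere. To *cut* an adjacency is to make both its ends telomeres.

In the *circular* model (the general model of [7]), genomes are perfect matchings. In the *mixed* model, they are arbitrary matchings. In both models the breakpoint distance is

$$d(\pi,\pi')=\tfrac12\,\bigl|\{a\in X:\pi(a)\ne\pi'(a)\}\bigr|,$$

and the *similarity* is $n-d(\pi,\pi')$.

### 2.2. Phylogeny problems

Our trees have no vertices of degree two. Given leaf genomes on a tree $T$, a *solution* assigns genomes, called *ancestors*, to the internal vertices. Let $D(T)$ be the least total distance of a solution.

For a solution, let $c(a)$ be the number of tree edges on which the label of $a$ changes. Its *cost* $\sum_a c(a)$ is twice its total distance.

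Four genomes $\pi_1,\dots,\pi_4$ admit the quartet trees $Q_1=12|34$, $Q_2=13|24$ and $Q_3=14|23$. On $Q_1$, the ancestor $\alpha_1$ is adjacent to $\pi_1,\pi_2$, and $\alpha_2$ is adjacent to $\pi_3,\pi_4$. We write

$$W=\pi_1\cap\pi_2,\qquad Z=\pi_3\cap\pi_4 .$$

All our hard instances have circular leaves. We prove lower bounds on their cost with telomeres allowed, and upper bounds with circular ancestors. The hardness results therefore hold in both models.

### 2.3. Two simplifications

**Proposition 1.** *If an adjacency occurs in no leaf, cutting it in all ancestors increases no $c(a)$.*

*Proof.* Labels that were equal remain equal. ∎

**Proposition 2** (cf. [7]). *For circular leaves on $Q_1$, with telomeres allowed in the ancestors, we may suppose that $W\subseteq\alpha_1$ and $Z\subseteq\alpha_2$.*

*Proof.* Insert a missing adjacency $ab\in W$ into $\alpha_1$, cutting the adjacencies in its way. Each of $a,b$ saves 2 on the leaf edges and loses at most 1 on the middle edge. There are at most two abandoned partners. Their old labels agreed with neither $\pi_1$ nor $\pi_2$, so each loses at most 1. Repeat this for all of $W$, and symmetrically for $Z$. ∎

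## 3. Choosing the quartet

Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with one round of parallel queries to an NP oracle.

**Theorem 1.** *The following hold in the circular and mixed models.*

*(a) Deciding whether $D(Q_1)\le\min\{D(Q_2),D(Q_3)\}$ is $\Theta_2^p$-complete.*

*(b) There is a constant $\varepsilon>0$ with the following property. Suppose that four genomes come with the promise that some quartet tree $Q^*$ satisfies $D(Q)\ge(1+\varepsilon)D(Q^*)$ for both other trees $Q$. Unless P = NP, no polynomial algorithm can always name a tree different from $Q^*$.*

Part (b) says that, in the worst case, no shortlist can be computed other than the list of all three trees.

### 3.1. Overview of the proof

A *coloured graph* is a loopless 4-regular multigraph whose edges are properly coloured with $1,2,3,4$. We write $\operatorname{ind}(H)$ for the independence number of $H$.

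**Independent set lemma.** *Given a coloured graph $H$ with $N$ vertices, we can construct in polynomial time four circular genomes on $6N$ extremities such that*

$$D(Q_1)=6N-\operatorname{ind}(H),\qquad D(Q_2)=D(Q_3)=6N .$$

*Any solution on $Q_1$ of total distance $d$ yields, in polynomial time, an independent set of size at least $6N-d$.*

We prove the lemma in Section 3.2. To apply it, we need to turn ordinary graphs into coloured ones. Let $K$ be $K_4$ with one perfect matching doubled. It is a coloured graph with $\operatorname{ind}(K)=1$.

**Proposition 3.** *From a simple graph $G$ we can compute a coloured graph $H$ and an integer $k$ with $\operatorname{ind}(H)=2\operatorname{ind}(G)+k$. If $G$ has maximum degree at most 3, then $|V(H)|\le18|V(G)|$.*

*Proof.* Replace each vertex of degree $d\ge4$ by a path on $2d-1$ vertices, attaching its edges to the $d$ vertices in odd positions. This standard step raises the independence number by $d-1$. The degrees are now at most 3, so Vizing's theorem gives a proper edge colouring with four colours.

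Take two copies of this graph. Whenever colour $i$ is missing at a vertex $v$ and its copy $v'$, add a copy of $K$ in which one of two parallel edges $ss'$ has colour $i$. Replace that edge by $vs$ and $v's'$. The four new vertices still form a clique, and two of them have no outside neighbours. Hence each such addition raises the independence number by exactly 1. ∎

Now take coloured graphs $H_1,H_2,H_3$ with $M$ vertices in total. Apply the lemma to each $H_j$, permuting the leaves so that its distinguished tree becomes $Q_j$. Take the disjoint union of the three instances. By Proposition 1, adjacencies between different parts do not help, so

$$D(Q_j)=6M-\operatorname{ind}(H_j)\qquad(j=1,2,3).\tag{1}$$

*Proof of Theorem 1(a).* The three optima are half-integers between $0$ and $5n$. Parallel NP queries therefore determine them.

For hardness, we use the theorem of Spakowski and Vogel [9]: given graphs $G_1,G_2$, deciding whether their vertex cover numbers satisfy $\operatorname{vc}(G_1)\le\operatorname{vc}(G_2)$ is $\Theta_2^p$-complete. Proposition 3 gives $H_j$ with $\operatorname{ind}(H_j)=k_j-2\operatorname{vc}(G_j)$ for known integers $k_1,k_2$. Add copies of $K$ to make $k_1=k_2$, and let $H_3$ be empty. By (1), $Q_1$ is most parsimonious exactly when $\operatorname{vc}(G_1)\le\operatorname{vc}(G_2)$. ∎

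*Proof of Theorem 1(b).* We use the gap hardness of independent set in graphs of maximum degree 3 (see [4]). Together with Proposition 3, it gives a constant $\delta>0$ and a polynomial reduction from a Boolean formula to a coloured graph $H$ and a threshold $0\le k\le|V(H)|$. If the formula is satisfiable, then $\operatorname{ind}(H)\ge k$. Otherwise, $\operatorname{ind}(H)\le k-\delta|V(H)|$.

Given three formulas, take disjoint copies of their graphs so that all three have the same number $N$ of vertices. Then add at most $N$ copies of $K$ to each, to make the three thresholds equal. Now $M\le15N$. If exactly one formula is satisfiable, (1) shows that its tree wins by at least $\delta N$. All three optima are at most $90N$, so the promise holds with $\varepsilon=\delta/90$.

An algorithm as in (b) thus lets us discard one of any three formulas without discarding the only satisfiable one. If it fails to name a tree within its time bound, the promise is false and we discard any formula.

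We finish with the pruning argument known from the theory of approximable sets [1]. Maintain at most two formulas, one of which is satisfiable if and only if the input formula is. Substitute both values for the next variable, and prune the resulting four formulas back to two. This decides satisfiability in polynomial time. ∎

### 3.2. Proof of the Independent set lemma

Call the edges of colours 1 and 2 *left*, and those of colours 3 and 4 *right*. Each kind forms even cycles. Choose proper vertex 2-colourings $\lambda(v)\in\{1,2\}$ of the left cycles and $\rho(v)\in\{3,4\}$ of the right cycles.

Create extremities $a_v,b_v$ for every vertex $v$, and $r_e,z_e$ for every edge $e$. Each vertex $v$ has four *links*, one for each incident edge $e$. The link is $a_vr_e$ if $e$ has colour 1 or 3, and $b_vr_e$ otherwise. The genomes are as follows.

- The adjacency $a_vb_v$ belongs to $\pi_{\lambda(v)}$ and $\pi_{\rho(v)}$.
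- The two left links of $v$ belong to $\pi_{3-\lambda(v)}$. Its two right links belong to $\pi_{7-\rho(v)}$.
- The adjacency $r_ez_e$ belongs to $\pi_3$ and $\pi_4$ if $e$ is left. It belongs to $\pi_1$ and $\pi_2$ if $e$ is right.
- The $N$ extremities $z_e$ of left edges are paired arbitrarily, and these pairs belong to $\pi_1$ and $\pi_2$. Those of right edges are similarly paired in $\pi_3$ and $\pi_4$.

Since $N$ is even and $\lambda,\rho$ are proper, these are four perfect matchings.

**The trees $Q_2$ and $Q_3$.** Each of $a_v,b_v,r_e$ has three different leaf labels, so it costs at least 2. Each $z_e$ has different labels within both pairs of sibling leaves, so it also costs at least 2. Setting both ancestors to $\{a_vb_v\}_v\cup\{r_ez_e\}_e$ attains these bounds. The optimal cost is $12N$.

**Upper bound on $Q_1$.** Let $I$ be an independent set. Put $W$ into $\alpha_1$ and $Z$ into $\alpha_2$. For $v\notin I$, put $a_vb_v$ into both ancestors. For $v\in I$, put its left links into $\alpha_1$ and its right links into $\alpha_2$. Complete both matchings arbitrarily.

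Each $z_e$ costs 1. Each $r_e$ costs 2 if $e$ meets $I$, and 3 otherwise. The pair $a_v,b_v$ costs 6 if $v\in I$, and 4 otherwise. The total is

$$2N+(6N-4|I|)+(4N+2|I|)=12N-2|I| .$$

**Lower bound on $Q_1$.** Take any solution and apply Proposition 2. Call a left link *used* if it lies in $\alpha_1$, and a right link used if it lies in $\alpha_2$. Each $z_e$ costs 1. Each $r_e$ costs 2 if a link at $r_e$ is used, and 3 otherwise. If $u(v)$ counts the used links of $v$, the cost is therefore

$$8N+\sum_v\bigl(c(a_v)+c(b_v)-u(v)\bigr).$$

Both $c(a_v)$ and $c(b_v)$ are at least 2. Either one equals 2 only if $a_vb_v$ lies in both ancestors. So both are at least 3 when $u(v)\ge1$. The summand is thus at least 4 when $u(v)\le2$, and at least 2 when $u(v)=4$.

Suppose that $u(v)=3$. By symmetry, let the right link of $b_v$ be the unused one. Then $\alpha_2(b_v)$ agrees with neither $\pi_3$ nor $\pi_4$. It also differs from $\alpha_1(b_v)$, which is an extremity covered by $Z$. Hence $c(b_v)=4$, and the summand is again at least 4.

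The set $I=\{v:u(v)=4\}$ is independent, since at most one link at each $r_e$ is used. The cost is at least $12N-2|I|$. ∎

### 3.3. Fixed trees

**Corollary 1.** *It is NP-hard to approximate the minimum total distance on a quartet within any constant factor below $1105/1104$.*

*Proof.* Chlebík and Chlebíková [4] proved that 4-dimensional matching is NP-hard to approximate within any constant below $48/47$, even if every element occurs in exactly two quadruples. This is the independent set problem in coloured graphs: the vertices are quadruples, the edges are elements, and the colours are coordinates.

A coloured graph has no component $K_5$, so Brooks' theorem gives $\operatorname{ind}(H)\ge N/4$. Hence $D(Q_1)\le23\operatorname{ind}(H)$. By the lemma, a $(1+\eta)$-approximation yields an independent set of size at least $(1-23\eta)\operatorname{ind}(H)$. Finally, $23\cdot48=1104$. ∎

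**Corollary 2.** *Small phylogeny on a fixed tree is polynomial if the tree is a star, and APX-hard otherwise.*

*Proof.* Stars are median problems [7, 10]. Otherwise, choose adjacent internal vertices $u,v$. Place the genomes from the lemma on four leaves, in two different branches at $u$ and two at $v$.

For each of the $k$ remaining leaves $i$ and each $a\in X$, add an extremity $a^i$. Leaf $i$ contains all adjacencies $aa^i$. Every other leaf matches $a^i$ with $\pi_1(a)^i$.

Copying a quartet solution to the two sides of $uv$ adds $2k|X|$ to its cost. Conversely, take any solution and restrict the genomes at $u,v$ to $X$. The cost of this quartet solution is at most what $X$ pays on the subtree spanned by the four chosen leaves.

Each pair $a,a^i$ pays at least 2 more. If the neighbour of leaf $i$ lacks $aa^i$, both pay on the edge to leaf $i$. Otherwise, $a^i$ pays on two edge-disjoint paths from that neighbour to other leaves.

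The optimal cost thus increases by exactly $2k|X|=12kN$. As $D(Q_1)\ge5N$, a constant gap remains. ∎

## 4. Arbitrary trees

When the tree is part of the input, one ancestor can be tested by many neighbours. This gives a much larger gap.

**Theorem 2.** *In both models, it is NP-hard to approximate the minimum total distance within any constant factor below $25/24$, even on trees of height two. The same holds for the maximum total similarity and factors below $24/23$.*

We use Håstad's theorem [6]. For every $\eta>0$, it is NP-hard to distinguish the following cases for a system of linear equations modulo 2, each on three distinct variables:

- some assignment satisfies at least a $1-\eta$ fraction of the equations;
- no assignment satisfies more than a $\frac12+\eta$ fraction.

The root of our tree will store an assignment. Each child will test all equations, using the familiar fact that a set of vertices of a triangle can be perfectly matched exactly when its size is even.

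### 4.1. The construction

**Slots.** Each equation can be written in four ways as "an even number of these three literals are true". Each of its variables is negated in two of the four. Replace the equation by all four versions, each repeated $t\ge1/\eta$ times. Then take two *twin* copies of the system on disjoint variables.

Each variable $i$ now has $K_i\ge t$ positive and $K_i$ negative occurrences. Pair them into $K_i$ *slots*, indexed by $\mathbb Z_{K_i}$. If there are $N$ slots in total, there are $2N/3$ equations.

A slot has four extremities, identified with $\mathbb Z_2^2$:

$$m=(0,0),\qquad a=(1,0),\qquad b=(0,1),\qquad z=(1,1).$$

Its *ends* $a$ and $b$ represent its positive and negative occurrence. A slot is *proper* in a genome if the genome contains one of two *states*: $\{mb,az\}$, meaning true, or $\{ma,bz\}$, meaning false. The end matched with $z$ is *exposed*. Thus an end is exposed exactly when its literal is true.

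**The template.** Form a cubic multigraph with the following edges:

- $ma$ and $mb$ in every slot;
- a triangle on the three ends belonging to each equation;
- one edge $mm'$ and three parallel edges $zz'$ for each pair of twin slots.

This graph splits into three perfect matchings $\mu_1,\mu_2,\mu_3$. Indeed, by Kőnig's theorem we can 3-colour the edges of the bipartite incidence graph of slots and equations, in the same way in both twins. Give the colour of an incidence to the corresponding edge $ma$ or $mb$, and to the opposite side of the triangle. Give $mm'$ the colour missing at $m$, and give the three edges $zz'$ different colours.

All template edges other than $ma,mb$ join different variables. We call them *cross edges*.

**The tree.** The extremities of variable $i$ form the group $\Gamma_i=\mathbb Z_{K_i}\times\mathbb Z_2^2$. Translations in this group permute the slots and preserve their states.

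We need a polynomial-size multiset $\Omega$ of tuples $\gamma=(\gamma_i)_i$, with $\gamma_i\in\Gamma_i$, in which any three coordinates are jointly uniform up to total variation distance $\eta$. To obtain it, take a prime $P$ larger than the number of variables and than $3\max_i|\Gamma_i|/\eta$. For each polynomial $h$ of degree at most 2 over $\mathbb F_P$, let $\gamma_i$ be the element of $\Gamma_i$ numbered $h(i)\bmod|\Gamma_i|$.

The root has one child for each $\gamma\in\Omega$. That child has three leaves, the translates $\gamma\mu_1,\gamma\mu_2,\gamma\mu_3$.

### 4.2. Proof of Theorem 2

Let $\alpha$ be the root genome. After translating back, child $\gamma$ has neighbours $\mu_1,\mu_2,\mu_3$ and $\gamma^{-1}\alpha$. The *score* of an extremity is the number of these four genomes that agree with the child at it.

If the child has total score $\Sigma$, its four edges have cost $16N-\Sigma$ and total similarity $\Sigma/2$. The theorem therefore follows from the next two propositions by letting $\eta$ tend to zero.

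**Proposition 4.** *If a $1-\eta$ fraction of the equations can be satisfied, there is a circular solution in which every child scores at least $(8-2\eta)N$.*

*Proof.* At the root, give every slot the value of its variable. This genome is invariant under all translations.

In each child, take the edges $zz'$ and match every $m$ as the root does. A satisfied triangle has zero or two exposed ends; match them to each other. Pair the remaining exposed ends arbitrarily.

A slot scores 3 at $z$, 2 at $m$, 2 at the partner of $m$, and 1 at its exposed end. Only the last point can be lost, and at most three such points are lost per violated equation. ∎

**Proposition 5.** *If no assignment satisfies more than a $\frac12+\eta$ fraction of the equations, the average child of any solution scores at most $(23/3+O(\eta))N$.*

*Proof.* Choose $\gamma\in\Omega$ uniformly. An adjacency of $\alpha$ becomes a cross edge in $\gamma^{-1}\alpha$ with probability at most $3/(4t)+\eta$. Cut all such edges from $\gamma^{-1}\alpha$. This changes the expected score by $O(\eta N)$ and affects no adjacency within a slot.

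Let $A$ count the slots where $\gamma^{-1}\alpha$ contains $ma$ or $mb$. Let $V$ count the triangles whose three slots are proper and violate the equation. We claim that

$$\Sigma\le6N+2A-V.\tag{2}$$

Give each $z$ a quota of 3, and every other extremity a quota of 1. Quotas can be exceeded only when the child and $\gamma^{-1}\alpha$ share an edge $ma$ or $mb$. We then call the slot *rewarded*; its excess is 2. This gives the bound $6N+2A$.

A proper slot that is not rewarded forfeits 2 from this bound, which pays for both its triangles. So consider a violated triangle with three proper, rewarded slots. Its unexposed ends are matched to their extremities $m$, and the number of its exposed ends is odd. Some exposed end is therefore matched neither along the triangle nor to its $m$. Either it scores 0, or it is matched to its own $z$, which then scores only 1. In both cases a quota is missed. Each slot has just one exposed end, so no loss is counted twice. This proves (2).

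Let $I$ be the number of improper slots of $\alpha$. An improper slot contains at most one of the four edges of the two states. Under a uniform translation, this edge covers $m$ with probability $1/2$. Hence

$$\mathbb E A\le N-I/2+O(\eta N).$$

To bound $V$, temporarily give the improper slots independent random states. Choosing a uniform slot of each variable gives a random assignment, which violates at least a $\frac12-\eta$ fraction of the equations. Each triangle reads three such independent slots, up to error $\eta$. So the expected number of violated triangles is at least $N/3-O(\eta N)$.

At most $2I$ triangles meet an improper slot, and each of these is violated with probability $1/2$. Therefore

$$\mathbb E V\ge N/3-I-O(\eta N).$$

Substituting into (2), the terms in $I$ cancel and $\mathbb E\Sigma\le 23N/3+O(\eta N)$. ∎

## 5. Approximating the quartet

**Theorem 3.** *There is a deterministic polynomial algorithm that finds a solution on $Q_1$ of total distance at most $\frac{21}{19}D(Q_1)$ in the mixed model, and at most $\frac{21}{19}D(Q_1)+\frac12$ in the circular model. With telomeres allowed in the ancestors, the relaxation (3) below has integrality gap exactly $21/19$.*

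### 5.1. Overview of the proof

It suffices to treat circular leaves with telomeres allowed in the ancestors.

For mixed leaves, take two copies of the instance and join each telomere to its copy. A solution of the original gives one of twice the cost. Conversely, a solution of the doubled instance restricts to two solutions of the original, of no greater total cost.

For the circular model, we remove the telomeres at the end. Pair the common telomeres of $\alpha_1$ and $\alpha_2$ in the same way in both, and then pair the rest arbitrarily. At most one common telomere is left over in the first step, so the cost rises by at most 1.

**The relaxation.** Let $w_1(ab)$ count the occurrences of $ab$ in $\pi_1,\pi_2$, and let $w_2(ab)$ count those in $\pi_3,\pi_4$. Put $w_i(aa)=0$. The variables $x,y$ range over the matching polytope of the complete graph on $X$, subject to $x=1$ on $W$ and $y=1$ on $Z$. Write $x_{aa}=1-\sum_{b\ne a}x_{ab}$, and likewise for $y$. We minimize

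$$C=\sum_a c^*(a),\qquad c^*(a)=5-\sum_{b\in X}\bigl(w_1(ab)x_{ab}+w_2(ab)y_{ab}+\min\{x_{ab},y_{ab}\}\bigr).\tag{3}$$

By Proposition 2, the minimum is at most the optimal cost. We can solve (3), and write $x,y$ as convex combinations of polynomially many matchings, in polynomial time [5].

Before decomposing, we normalize the solution. If an edge occurs in no leaf, set both its variables to zero. The overlap lost at each end is regained on the telomere variables. Then lower $x_e$ to $\min\{x_e,y_e\}$ whenever $w_1(e)=0$, and lower $y_e$ in the same way whenever $w_2(e)=0$. Neither step increases $C$.

**Rounding.** Draw $\alpha_1,\alpha_2$ independently from the two decompositions. Let $X_W,X_Z$ be the sets covered by $W,Z$, and partition $X$ into

$$F=X\setminus(X_W\cup X_Z),\quad L=X_W\setminus X_Z,\quad R=X_Z\setminus X_W,\quad B=X_W\cap X_Z .$$

Let $C_F,C_L,C_R,C_B$ be the corresponding parts of $C$. Outside $F$, one of the two ancestral labels is deterministic. Thus $\mathbb E\,c(a)=c^*(a)$ for $a\notin F$.

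We form three candidates.

The *repaired* solution treats each component of $(\alpha_1\cup\alpha_2)[F]$ separately. It chooses the cheapest of three options: leave the component alone, copy $\alpha_1$ to $\alpha_2$ on it, or copy $\alpha_2$ to $\alpha_1$ on it. To copy $\alpha_1$, cut all edges of $\alpha_2$ that meet the component, and insert the edges of $\alpha_1$ that lie inside it.

The first *copied* solution keeps $\alpha_2$, and replaces $\alpha_1$ by $W$ together with all edges of $\alpha_2$ that avoid $X_W$. The second copied solution is symmetric.

**Repair lemma.** *The repaired solution has expected cost at most $C+C_F/7$.*

**Copying lemma.** *The expected costs of the two copied solutions sum to at most $2C+\frac45(C_L+C_R+C_B)$.*

Weight the three candidates by $\frac{14}{19},\frac5{38},\frac5{38}$. The lemmas bound the average cost by $\frac{21}{19}C$. Trying all pairs from the two decompositions makes the algorithm deterministic. It remains to prove the lemmas and to give a tight example.

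### 5.2. Notation and terminology

The *score* of $a$ is $5-c(a)$.

Each $a\in F$ has two distinct *left* edges, from $\pi_1,\pi_2$, and two distinct *right* edges, from $\pi_3,\pi_4$. An edge that is both left and right is *shared*; both its ends lie in $F$. A shared edge is *linked* if it touches another shared edge, and *isolated* otherwise.

An unshared left edge is *native* in $\alpha_1$ and *foreign* in $\alpha_2$. For right edges the roles are reversed. An edge of an ancestor with exactly one end in $F$ is a *boundary* edge. By the normalization, boundary edges are native.

Give each label at $a\in F$ a *target*: $3/2$ for a shared edge, $1$ for an unshared edge, and $1/2$ for a telomere. Let $t_i(a)$ be the target of $\alpha_i(a)$. Comparing with (3) gives

$$\mathbb E\,[t_1(a)+t_2(a)]=5-c^*(a)+\sigma(a),\qquad \sigma(a)=\tfrac12\sum_b|x_{ab}-y_{ab}|,\tag{4}$$

where the last sum runs over the shared edges $ab$ and over $b=a$.

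### 5.3. Proof of the Repair lemma

The *value* of an option on a component is the sum of the scores in the component, minus the number of boundary edges cut. Cutting a boundary edge lowers the score of its outer end by exactly 1. Hence the effects of different components add up.

Let the *deficit* of a component be the sum of $t_1+t_2$ over it, minus the best value. By (4), the expected cost of the repaired solution is

$$C+\mathbb E[\text{total deficit}]-\sum_{a\in F}\sigma(a).\tag{5}$$

**Proposition 6.** *If a component has $\beta$ boundary edges, its deficit is at most $\beta$. If $\beta>0$, its deficit is also at most*

$$\kappa=\#\text{shared edges}+2\,\#\text{foreign edges}+\tfrac12\,\#\text{telomeres}.$$

*Proof.* Copying $\alpha_1$ gives $a$ the score $2t_1(a)$, or one less if $\alpha_1$ has a boundary edge at $a$. It also cuts the boundary edges of $\alpha_2$. So its value is $2\sum t_1-\beta$. Averaging the two copying options proves the first bound.

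If $\beta>0$, the component is a path, possibly a single vertex, and the ancestors disagree at all its vertices. Leaving it alone falls short of the targets by exactly $\kappa$. ∎

We now distribute the deficit among the extremities. For the analysis only, *mark* each native edge $e$ of $\alpha_1$ with probability $y_e/x_e$, and each native edge of $\alpha_2$ with probability $x_e/y_e$, all independently. Boundary edges are never marked.

For $\theta\in\{0,1\}$, assign heights as follows.

| Edge | Height |
|---|---|
| foreign or linked | $1$ |
| isolated | $1/2$ |
| marked native | $\theta$ |
| unmarked native | $0$ |

The *charge* of $a\in F$ is zero if its two labels are equal. If they are different edges, it is the absolute difference of their heights. If one is a telomere and the other an edge, it is $1/2$ when the edge has height below 1, and zero otherwise.

**Proposition 7.** *For either $\theta$, the deficit of a component is at most its total charge.*

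*Proof.* The case $\beta=0$ is immediate. Otherwise, read the labels along the path, starting from a boundary edge, which has height 0.

Suppose that $\beta=2$. If some edge has height 1, the heights rise from 0 to 1 and return to 0. The charge is then at least 2. If no edge has height 1, then $\kappa$ counts the isolated edges. Each of these lies between two edges of height 0, so the charge equals $\kappa$.

Suppose that $\beta=1$, so that the sequence ends in a telomere. If some edge has height 1, the charge is at least 1. Otherwise the last vertex is charged $1/2$. If an isolated edge occurs, reaching it adds another $1/2$. If none occurs, then $\kappa=1/2$.

In every case Proposition 6 applies. ∎

Let $E_\theta(a)$ be the expected charge of $a$ minus $\sigma(a)$. By (5) and Proposition 7, the Repair lemma follows from the next bound.

**Proposition 8.** $\displaystyle\sum_{a\in F}\bigl(6E_0(a)+E_1(a)\bigr)\le C_F$.

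*Proof.* Fix $a\in F$. Let $g$ and $f$ be the sums of $\min\{x_e,y_e\}$ over the shared and unshared edges at $a$, respectively. Put

$$j=\min\{x_{aa},y_{aa}\},\qquad s=1-g-f-j .$$

In each ancestor, the label of $a$ is foreign or marked native with probability exactly $f$. It is unmarked native with probability at most $s$. Also,

$$c^*(a)=3-g+x_{aa}+y_{aa}-j\ \ge\ 3-g+j .$$

We regard $c^*(a)$ as the budget of $a$, and distinguish four cases.

*Case 1: $a$ has two shared edges.* Every label is a linked edge or a telomere, so the charge is zero. Along each shared edge $e$, we let $a$ donate $\frac12+\min\{x_e,y_e\}$ to the other end. It can afford this, since $1+g\le3-g$.

*Case 2: $a$ has one shared edge, which is linked.* The other end of that edge falls under Case 1. After the donation, the budget of $a$ is at least $7/2$.

Let $p,q$ be the probabilities that the label of $a$ in $\alpha_1,\alpha_2$ is shared or a telomere. Then $|p-q|\le2\sigma(a)$. There is only one unshared edge on each side, so a native label and a foreign label at $a$ must be the same edge.

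For $\theta=0$, a charge therefore arises only if exactly one label is shared or a telomere. For $\theta=1$, it arises only if exactly one label is unmarked native. The probabilities of being unmarked native are $1-f-p$ and $1-f-q$. Charges are at most 1, and all $u,v\in[0,1]$ satisfy

$$u(1-v)+v(1-u)\le\tfrac12+\tfrac12|u-v| .$$

Hence $E_0,E_1\le1/2$, and $6E_0+E_1\le7/2$.

*Bounds for the remaining cases.* Now $a$ has one isolated shared edge $e$, or no shared edge. If exactly one label is $e$, the charge is $1/2$. This event contributes

$$\tfrac12\bigl(x_e(1-y_e)+y_e(1-x_e)\bigr)\le g(1-g)+\tfrac12|x_e-y_e| .$$

Let $u_i$ be the probability of height 0 in $\alpha_i$. A telomere opposite an edge of height 0 contributes

$$\tfrac12(x_{aa}u_2+y_{aa}u_1)\le\tfrac12 j(u_1+u_2)+\tfrac12|x_{aa}-y_{aa}| .$$

Here $u_1+u_2\le f+2s$ for $\theta=0$, and $u_1+u_2\le2s$ for $\theta=1$. The two absolute values are absorbed by $\sigma(a)$.

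For $\theta=1$, two unshared edges contribute at most $2fs$. For $\theta=0$, they contribute the probability $\nu$ that the labels are different edges, one native and one foreign. Thus

$$E_0\le g(1-g)+\tfrac12j(f+2s)+\nu,\qquad E_1\le g(1-g)+(2f+j)s.\tag{6}$$

*Case 3: $a$ has an isolated shared edge.* As in Case 2, $\nu=0$. Since $f+j+s=1-g$,

$$\tfrac12j(f+2s)\le j(f+s)\le\tfrac14(1-g)^2,\qquad (2f+j)s\le2(f+j)s\le\tfrac12(1-g)^2 .$$

Therefore

$$6E_0+E_1\le7g(1-g)+2(1-g)^2\le3-g,$$

where the last step is the inequality $5g^2-4g+1\ge0$.

*Case 4: $a$ has no shared edge.* Here $g=0$. Let $e,e'$ be the left edges at $a$. Put $f_1=y_e+y_{e'}$ and $\Delta=|y_e-y_{e'}|/2$. The differences $x_e-y_e$ and $x_{e'}-y_{e'}$ are non-negative and sum to at most $s$. So the left edges contribute to $\nu$ the amount

$$x_ey_{e'}+x_{e'}y_e\le\tfrac12f_1^2-2\Delta^2+s\bigl(\tfrac12f_1+\Delta\bigr)\le\tfrac12f_1(f_1+s)+\tfrac18s^2 .$$

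The right edges satisfy the same bound with $f-f_1$ in place of $f_1$. Thus $\nu\le\frac12f(f+s)+\frac14s^2$. As $f+j+s=1$, (6) gives $E_0\le\frac12f+\frac14s^2+js$. Consequently,

$$6E_0+E_1\le3f+\tfrac32s^2+2fs+7js\le3f+3s(f+j+s)+4j=3+j .$$

Every extremity stays within its budget. ∎

### 5.4. Proof of the Copying lemma

Consider the solution that keeps $\alpha_2$. Extremities in $X_W$ keep both their labels, so their expected cost is $c^*(a)$.

For $a\notin X_W$, we have $w_1(ab)\in\{0,1\}$, and $w_1(ab)=0$ when $b\in X_W$. The new expected score of $a$ is

$$\sum_b\bigl(w_1(ab)+w_2(ab)\bigr)y_{ab}+1-\sum_{b\in X_W}y_{ab}.$$

Termwise, $w_1x+\min\{x,y\}\le x+w_1y$. So this score falls short of $5-c^*(a)$ by at most $\sum_{b\in X_W}y_{ab}$. The expected cost therefore exceeds $C$ by at most the expected number of edges of $\alpha_2$ that leave $X_W$.

Such an edge leaves from $L$ or from $B$. An extremity $l\in L$ costs at least 2 whenever $\alpha_2(l)\ne\alpha_1(l)$. So the expected number of edges leaving from $L$ is at most $C_L/2$.

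The edges leaving from $B$ are the edges of $Z$ between $B$ and $R$. Let there be $k$ of them. The two ancestors always disagree at both ends of such an edge. Its end in $R$ costs at least 2, and its end in $B$ costs 1. Hence $k\le C_R/2$ and $k\le C_B$, which together give $k\le\frac3{10}C_R+\frac25C_B$.

The excess is thus at most $\frac12C_L+\frac3{10}C_R+\frac25C_B$. Adding the symmetric bound proves the lemma. ∎

### 5.5. A tight example

On the eight extremities $a,m,b,r,a',m',b',r'$, take

$$\begin{aligned}
\pi_1&\supseteq\{am,\ br,\ a'm',\ b'r'\},&\qquad \pi_3&\supseteq\{am,\ ba',\ m'b'\},\\
\pi_2&\supseteq\{mb,\ ra',\ m'b',\ r'a\},& \pi_4&\supseteq\{mb,\ a'm',\ b'a\}.
\end{aligned}$$

The left edges form an octagon, and the right edges form a hexagon. Add a mirror copy, with $(\pi_1,\pi_2)$ and $(\pi_3,\pi_4)$ exchanged, and call its copies of $r,r'$ by the names $l,l'$. Finally, add extremities $z,z'$ with $Z=\{rz,r'z'\}$ and $W=\{lz,l'z'\}$.

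Let $x$ be the average of $\pi_1,\pi_2$, and let $y$ be the average of $\pi_3,\pi_4$. Then $c^*$ equals 2 at $m,m',r,r'$, equals $5/2$ at $a,b,a',b'$, and equals 1 at $z,z'$. So $C=2\cdot18+2=38$.

Now take an integral solution and apply Proposition 2. Each of $z,z'$ costs 1. Let $p$ count the octagon edges in $\alpha_1$, and let $q$ count the hexagon edges in $\alpha_1\cap\alpha_2$.

On the three tree edges at $\alpha_2$, each of $r,r'$ scores 2. Each hexagon vertex scores at most 1 there, or 2 if it lies on one of the $q$ edges. The eight extremities thus score at most $10+2p+2q$ in total.

If $q=3$, then $p=2$. So this bound exceeds 20 only when $p=4$ and $q=2$. In that case, the two common edges are $\{am,a'm'\}$ or $\{mb,m'b'\}$. The two remaining hexagon vertices have no free hexagon neighbour, and $\alpha_1$ matches them to $r,r'$. They score 0 on the edges at $\alpha_2$, so the total is again at most 20.

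Each of the two copies therefore costs at least $40-20=20$, and the optimal cost is at least 42. The gap is at least $42/38=21/19$, which completes the proof of Theorem 3. ∎

## 6. Conclusion

We have determined the complexity of choosing a quartet tree, the fixed trees on which small phylogeny is tractable, and the integrality gap of the quartet relaxation. The following questions remain open.

1. What is the best polynomial-time ratio for quartets? It lies between $1105/1104$ and $21/19$. Our example shows that a better algorithm must use a stronger lower bound than (3).
2. What is the best ratio on arbitrary trees? It lies between $25/24$ and 2. Can the rounding of Section 5 be extended to many ancestors?
3. The root in Theorem 2 has unbounded degree. Does a comparable hardness factor hold for binary trees?
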